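\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Prob}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}

\begin{document}

\begin{center}
{\LARGE\bf A Short Proof of the\\[1ex] Loop Soup Coupling}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lawler and Trujillo Ferreras coupled the Brownian loop soup with the
random walk loop soup of mesh $1/N$ so that all but the small loops
are paired at distance $O(N^{-1}\log N)$. We give a short proof of
their theorem, including the Koml\'os--Major--Tusn\'ady approximation
for bridges on which it rests. A monotone likelihood ratio compares
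the midpoint of a random walk bridge with a shifted normal variable.
The resulting errors can be summed over dyadic scales, and a union
bound finishes the argument.
\end{abstract}

\section{Introduction}

The Brownian loop soup of Lawler and Werner \cite{LW} is a Poisson
collection of planar loops. Lawler and Trujillo Ferreras \cite{LT}
introduced its lattice counterpart and showed that the two soups can
be matched loop by loop. Nearly all of the work in that result goes
into coupling one random walk bridge with one Brownian bridge up to a
logarithmic error. The purpose of this paper is to prove the theorem
with that work reduced to one elementary lemma and a geometric series.

We first recall the two soups. A {\em (rooted) loop} is a continuous
map $\gamma:[0,t_\gamma]\to\C$ that ends at its root $\gamma(0)$. If
$\mu^{\rm br}_t(w)$ is the law of the planar Brownian bridge of
duration $t$ from $w$ to $w$, the {\em Brownian loop measure} is
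\[
 \mu=\int_\C\int_0^\infty \mu^{\rm br}_t(w)\,\frac{dt}{2\pi t^2}\,dw ,
\]
where $dw$ is area. The {\em random walk loop measure} $\mu^{\rm rw}$
puts mass $(2n)^{-1}4^{-2n}$ on each rooted nearest neighbor loop of
$2n$ steps in $\Z^2\subset\C$, $n\ge1$. Walks are always interpolated
linearly between integer times. The {\em soups of intensity $\lambda$},
written $\A_\lambda$ and $\tilde\A_\lambda$, are Poisson point
processes with intensities $\lambda\mu$ and $\lambda\mu^{\rm rw}$.
Loops are counted with multiplicity.

Given a positive integer $N$, we obtain $\A_{\lambda,N}$ from
$\A_\lambda$ by dividing space by $N$ and time by $N^2$, and
$\tilde\A_{\lambda,N}$ from $\tilde\A_\lambda$ by dividing space by
$N$ and time by $2N^2$. Durations and roots of Brownian loops are
rounded as follows. Put
\[
 \varphi_N(t)=\frac n{N^2}\quad\mbox{if}\quad
 n-\frac38\le N^2t<n+\frac58,\quad n\in\Z,
\]
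and let $\psi_N(w)$ be the point of $N^{-1}\Z^2$ closest to $w$, with
ties broken in any fixed way. The following is
\cite[Theorem 1.1]{LT}, with $\lambda$ in place of $\lambda+1$ in the
error probability.

\begin{theorem}\label{main}
There are a constant $c<\infty$ and a coupling of Brownian loop soups
$(\A_\lambda)_{\lambda>0}$ with random walk loop soups
$(\tilde\A_\lambda)_{\lambda>0}$, both increasing in $\lambda$, with
the following property. Let $\lambda>0$, $r\ge1$, $2/3<\theta<2$, and
let $N$ be a positive integer. Outside an event of probability at most
$c\,\lambda\,r^2N^{2-3\theta}$, there is a bijection between
\[
 \{\tilde\gamma\in\tilde\A_{\lambda,N}:
    t_{\tilde\gamma}>N^{\theta-2},\ |\tilde\gamma(0)|<r\}
\]
and
\[
 \{\gamma\in\A_{\lambda,N}:
    \varphi_N(t_\gamma)>N^{\theta-2},\ |\psi_N(\gamma(0))|<r\}
\]
under which corresponding loops satisfy
\[
 |t_\gamma-t_{\tilde\gamma}|\le\frac58\,N^{-2},\qquad
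 \sup_{0\le s\le1}|\gamma(st_\gamma)-\tilde\gamma(st_{\tilde\gamma})|
   \le c\,N^{-1}\log N .
\]
\end{theorem}

The bridge coupling in \cite{LT} follows the dyadic scheme of
Koml\'os, Major, and Tusn\'ady \cite{KMT}, and its analysis has two
stages. First the midpoint of a bridge is compared with a normal
variable, through a local central limit theorem and tail estimates in
three ranges. Then an exponential moment bound is carried through an
induction over all lengths and endpoints. Chatterjee \cite{Ch}
replaced the first stage by Stein's method, and Krishnapur \cite{Kr}
replaced it by a coupling of finite Markov chains; for random walk
bridges both keep the induction. Dimitrov and Wu \cite{DW} treat more
general steps. Versions of Theorem \ref{main} have been proved in
higher dimensions by Sapozhnikov and Shiraishi \cite{SS}, and at all
polynomial scales by Qian \cite{Qi}, who quotes the necessary strong
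approximations from \cite{KMT,LT,SS}.

We keep the dyadic construction of \cite{KMT}, and we take the passage
from bridges to soups from \cite{LT}. Our contribution is a different
treatment of the two stages. For the first, we look only at ratios of
consecutive probabilities. The midpoint law has a decreasing likelihood
ratio, on a half-line, with respect to a slightly shifted normal law.
This shows that in an interval of length $m\ge64L$ the midpoint error
is at most
\begin{equation}\label{eps}
 \epsilon(m,L):=3+\frac{16\,L^{3/2}}{\sqrt m}
\end{equation}
outside an event of probability $2me^{-L}$, provided the increment
over the interval is typical. No normalizing constant has to be
estimated. For the second, we observe that the sum of \eqref{eps} over
the dyadic scales between $64L$ and $n$ is $O(L+\log n)$. We can
therefore afford the worst case in every interval at once, and the
induction on exponential moments is not needed.

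The midpoint estimate has several precedents. That a monotone
likelihood ratio gives stochastic order is classical \cite{Le}, and
monotonicity of ratios of binomial probabilities is one step in the
proof of Tusn\'ady's lemma in \cite{Kr}. In the continuous setting,
bounds on the gradient of a log-likelihood ratio are turned into
uniform bounds on a coupling in \cite{KMP}. An error of the order
\eqref{eps} was obtained for the symmetric binomial law by Carter and
Pollard \cite{CP}, using Laplace's method; see also \cite{MZ}. This
order is due to the symmetry of the steps, and we make no claim about
general random walks.

Section \ref{cells} computes the masses that have to be matched.
Section \ref{strong} states the approximation for bridges, and Section
\ref{soups} deduces Theorem \ref{main} from it. The approximation is
proved in Section \ref{dyadic}. Besides basic properties of Poisson
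processes and bridges, we use only Stirling's formula (in Section
\ref{cells}) and the three textbook tail bounds \eqref{tails}.

\section{Loop measures and their cells}\label{cells}

For $n\ge1$ and $z\in\Z^2$, the {\em walk cell} $(n,z)$ is the set of
lattice loops with $2n$ steps and root $z$. The {\em Brownian cell}
$(n,z)$ is the set of loops with duration in $[n-\frac38,n+\frac58)$
and root in the unit square centered at $z$. Let $\tilde q_n$ and $q_n$
be their masses under $\mu^{\rm rw}$ and $\mu$, respectively.

The map
\begin{equation}\label{rotate}
 (S^1,S^2)\longmapsto\frac{S^1+iS^2}{1+i}
\end{equation}
sends the four pairs of steps $(\pm1,\pm1)$ to the four unit steps of
$\Z^2$. It is therefore a bijection from pairs of one-dimensional
$2n$-step paths from $0$ to $0$ onto the walk cell $(n,0)$. Stirling's
formula gives
$4^{-n}\binom{2n}n=(\pi n)^{-1/2}[1-\frac1{8n}+O(n^{-2})]$, so both
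\[
 \tilde q_n=\frac{4^{-2n}}{2n}\binom{2n}n^2
 \qquad\mbox{and}\qquad
 q_n=\frac1{2\pi(n-\frac38)(n+\frac58)}
\]
equal $\frac1{2\pi n^2}-\frac1{8\pi n^3}+O(n^{-4})$. Thus
\begin{equation}\label{masses}
 q_n=O(n^{-2}),\qquad |q_n-\tilde q_n|=O(n^{-4}).
\end{equation}

\section{Strong approximation of bridges}\label{strong}

Let $R$ be a simple random walk on $\Z$ started at $0$. For even $n$,
a {\em random walk bridge} of duration $n$ is a process with the law
of $(R_t)_{0\le t\le n}$ given $R_n=0$. Brownian bridges also go from
$0$ to $0$ unless we say otherwise.

\begin{theorem}\label{bridge}
For every even $n\ge2$, a random walk bridge $S$ and a one-dimensional
Brownian bridge $B$, both of duration $n$, can be coupled so that for
all $L\ge0$,
\[
 \Prob\Big\{\sup_{0\le t\le n}|S_t-B_t|>60L\Big\}\le4n^2e^{-L}.
\]
\end{theorem}

The proof is in Section \ref{dyadic}. We will use the theorem in its
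planar form.

\begin{corollary}\label{planar}
For every $n\ge1$, a uniformly distributed loop $\omega$ in the walk
cell $(n,0)$ and a planar Brownian bridge $\beta$ of duration $1$ can
be coupled so that
$\Delta:=\sup_{0\le s\le1}|\omega(2ns)-\sqrt n\,\beta(s)|$ satisfies
\[
 \Prob\{\Delta>240\log n\}\le32\,n^{-2}.
\]
\end{corollary}

\begin{proof}
Take independent copies $(S^1,B^1)$, $(S^2,B^2)$ of the coupling of
duration $2n$, and set
\[
 \omega=\frac{S^1+iS^2}{1+i},\qquad
 \beta(s)=\frac{B^1_{2ns}+iB^2_{2ns}}{(1+i)\sqrt n}.
\]
Then $\omega$ is uniform by \eqref{rotate}, and $\beta$ is a planar
bridge by scaling and rotation invariance. Since
$\Delta\le\max_j\sup_t|S^j_t-B^j_t|$, the bound follows on taking
$L=4\log n$.
\end{proof}

\section{Constructing the two soups}\label{soups}

Take independent Poisson processes $\Pi_{n,z}$ of rate one on
$(0,\infty)$, for $n\ge1$ and $z\in\Z^2$. Give each point $u$ of
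$\Pi_{n,z}$ an independent mark with three independent parts: a pair
$(\omega,\beta)$ as in Corollary \ref{planar}, a uniform point $U$ of
the unit square centered at $0$, and a time $T$ with density
$(2\pi q_nt^2)^{-1}$ on $[n-\frac38,n+\frac58)$. The mark defines
loops of durations $2n$ and $T$,
\[
 \tilde\gamma=z+\omega,\qquad
 \gamma(sT)=z+U+\sqrt T\,\beta(s),\quad 0\le s\le1 .
\]
Their laws are the normalized restrictions of $\mu^{\rm rw}$ and $\mu$
to the two cells $(n,z)$. We put $\tilde\gamma$ in $\tilde\A_\lambda$
when $u\le\lambda\tilde q_n$, and $\gamma$ in $\A_\lambda$ when
$u\le\lambda q_n$. To $(\A_\lambda)$ we also add an independent
increasing family of soups of Brownian loops of duration less than
$5/8$. By the marking theorem for Poisson processes, both families
have the required laws, and they increase with $\lambda$.

The two loops of a mark are close when $\Delta$ is small. Indeed,
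$|\sqrt T-\sqrt n|\le n^{-1/2}$, and $|\omega|\le n$ gives
$|\beta|\le(n+\Delta)/\sqrt n$. Hence, for $0\le s\le1$,
\begin{equation}\label{close}
 |\gamma(sT)-\tilde\gamma(2ns)|
 \le|U|+|\sqrt T-\sqrt n|\,|\beta(s)|+\Delta\le2+2\Delta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Before rescaling, the two collections in the theorem consist exactly
of the loops in the cells $(n,z)$ with $n>N^\theta$ and $|z|<rN$.
There are at most $9r^2N^2$ such $z$. For these $(n,z)$, call a point
$u$ of $\Pi_{n,z}$ {\em bad} if it contributes a loop to exactly one
of $\A_\lambda,\tilde\A_\lambda$, or if it contributes to both and has
$\Delta>240\log n$ or $n>N^6$. By \eqref{masses} and Corollary
\ref{planar}, the expected number of bad points is at most
\[
 9r^2N^2\lambda\,\Big[\sum_{n>N^\theta}
   \Big(|q_n-\tilde q_n|+\frac{32\,q_n}{n^2}\Big)
   +\sum_{n>N^6}q_n\Big]
 \le c'\lambda\,r^2N^2\,[N^{-3\theta}+N^{-6}],
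\]
with $c'$ an absolute constant. As $\theta<2$, a bad point exists with
probability at most $2c'\lambda r^2N^{2-3\theta}$.

If there is none, pairing the two loops of each mark is a bijection
between the collections. Every pair has $|T-n|\le5/8$ and
$1<n\le N^6$, so that $N\ge2$ and the right side of \eqref{close} is
at most $2+2880\log N\le c\log N$. Rescaling gives the theorem.
\end{proof}

\section{The dyadic coupling}\label{dyadic}

\subsection{Midpoints}

We will split an interval of integer length $m\ge2$ into a left part
of length $k$ and a right part of length $l$, where
\[
 k=\lfloor m/2\rfloor,\qquad l=m-k,\qquad\mbox{and we set}\quad
 \sigma^2=\frac{kl}m .
\]
Then $k\le l\le2k$, $l\le2m/3$, and $\sigma^2\le m/4$. At time $k$, a
Brownian bridge of duration $m$ from $0$ to $z$ is normal with mean
$kz/m$ and variance $\sigma^2$. For each possible value $z$ of $R_m$,
let $\nu_{m,z}$ be the law of $R_k$ given $R_m=z$. The next lemma,
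proved in \S\ref{lemmasec}, compares the two. Recall $\epsilon(m,L)$
from \eqref{eps}.

\begin{lemma}\label{mid}
Suppose $L\ge1$, $m\ge64L$, and $|z|\le2\sqrt{mL}$. Let $Z$ be
standard normal, and let $X$ be a nondecreasing function of $Z$ with
law $\nu_{m,z}$. Then
\[
 \Prob\Big\{\Big|X-\frac{kz}m-\sigma Z\Big|>\epsilon(m,L)\Big\}
   \le2m\,e^{-L}.
\]
\end{lemma}

Such an $X$ is given by the quantile coupling $X=Q_{m,z}(Z)$, where
$Q_{m,z}(y)$ is the least $x$ with
$\nu_{m,z}(-\infty,x]\ge\Prob\{Z\le y\}$.

We also record three standard bounds. If $y>0$ and $B$ is a Brownian
bridge of duration $m$, then
\begin{equation}\label{tails}
\begin{gathered}
 \Prob\{Z<-y\}\le e^{-y^2/2},\qquad
 \Prob\{|R_m|>y\}\le2e^{-y^2/(2m)},\\
 \Prob\{\sup\nolimits_t|B_t|>y\}\le2e^{-2y^2/m}.
\end{gathered}
\end{equation}
The first two are Chernoff bounds, and the third comes from the
reflection principle.

\subsection{Proof of Theorem \ref{bridge}}

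Split $[0,n]$ as above, split each part again, and continue until all
parts have length one. In all, $n-1$ intervals get split; attach
independent standard normal variables $Z_I$ to them. Start with
$S_0=S_n=B_0=B_n=0$. Once $S$ and $B$ are known at the ends of such an
interval $I=[s,s+m]$, put $z_I=S_{s+m}-S_s$ and
\[
 S_{s+k}=S_s+Q_{m,z_I}(Z_I),\qquad
 B_{s+k}=B_s+\frac km\,(B_{s+m}-B_s)+\sigma Z_I .
\]
Between consecutive integers, interpolate $S$ linearly and $B$ by
conditionally independent Brownian bridges. By the Markov property,
each step samples the correct conditional law given the values already
chosen. So $S$ is a random walk bridge and $B$ is a Brownian bridge.
Their difference $D=S-B$ satisfies
\begin{equation}\label{step}
 D_{s+k}=\frac lm\,D_s+\frac km\,D_{s+m}+e_I,\qquad
 e_I:=Q_{m,z_I}(Z_I)-\frac{kz_I}m-\sigma Z_I .
\end{equation}

We may assume $4n^2e^{-L}<1$, so that $L\ge1$ and $L\ge2\log n$. Call
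an interval of the construction {\em long} if its length is at least
$64L$. The maximal intervals of the construction that are not long
will be called {\em blocks}; there are at most $n$ of them, and they
cover $[0,n]$. We discard three kinds of events.
\begin{itemize}
\item A long interval $I$ of length $m$ has $|z_I|>2\sqrt{mL}$. Since
$0$ is the most likely of the $n+1$ values of $R_n$, conditioning on
$R_n=0$ multiplies probabilities by at most $n+1$. By \eqref{tails},
this event has probability at most $2(n+1)e^{-2L}$ for each $I$.
\item A long interval $I$ of length $m$ has $|z_I|\le2\sqrt{mL}$ and
$|e_I|>\epsilon(m,L)$. Since $Z_I$ is independent of $z_I$, Lemma
\ref{mid} bounds the probability by $2ne^{-L}$ for each $I$.
\item On a block, $B$ differs somewhere from its chord by more than
$6L$. The difference is a Brownian bridge of duration less than $64L$,
so by \eqref{tails} the probability is at most $2e^{-L}$ for each
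block.
\end{itemize}
The total probability is at most
$[2(n^2-1)+2n(n-1)+2n]\,e^{-L}\le4n^2e^{-L}$.

Suppose that none of these events occurs. Fix a block, and let
$m_1<\dots<m_j$ be the lengths of the long intervals containing it.
Each split multiplies lengths by at most $2/3$, so
$m_i\ge64L\,(3/2)^{i-1}$ and $3j\le3\log_{3/2}n\le4L$. By
\eqref{step}, passing from $I$ to one of its parts increases the
maximum of $|D|$ over the two endpoints by at most $|e_I|$. Since
$D_0=D_n=0$, at the ends of the block we have
\[
 |D|\le\sum_{i=1}^j\Big(3+\frac{16L^{3/2}}{\sqrt{m_i}}\Big)
   \le4L+2L\sum_{i=0}^\infty(2/3)^{i/2}\le15L .
\]
Inside the block, $S$ is within $32L$ of its chord, being
$1$-Lipschitz, and $B$ is within $6L$ of its chord. Therefore
$|D|\le53L$ on every block, which proves the theorem. \qed

\begin{remark}
Although Theorem \ref{main} does not need it, the same proof covers
every $n\ge1$ and every possible endpoint $z$. Start the construction
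from $S_n=B_n=z$; the process $B_t-tz/n$ does not depend on $z$. Only
the cost of conditioning changes, and
$\Prob\{R_n=z\}\ge e^{-z^2/n}/(n+1)$. To see this, bias the steps to
have mean $h=z/n$. Then $z$ is the most likely endpoint, and its
probability has been multiplied by
$(1+h)^{(n+z)/2}(1-h)^{(n-z)/2}\le e^{hz}$. So Theorem \ref{bridge}
holds with the bound $4n^2e^{z^2/n-L}$, and integration gives
\[
 \E\exp\Big\{\frac b{60}\,\sup_t|S_t-B_t|\Big\}
   \le\frac{(4n^2)^b}{1-b}\,e^{bz^2/n},\qquad 0<b<1 .
\]
This recovers \cite[Theorems 6.3 and 6.4]{LT}.
\end{remark}

\subsection{Comparison with a shifted normal}\label{lemmasec}

It remains to prove Lemma \ref{mid}. Put
\[
 \rho=4\sqrt{L/m},\qquad \bar x=\frac{kz}m,\qquad
 a=3+\sigma^2\rho^3,\qquad Y=\bar x+a+\sigma Z .
\]
Then $\rho\le1/2$, $|z|/m\le\rho/2$, and $a\le\epsilon(m,L)$. It is
enough to show that
\begin{equation}\label{goal}
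 \Prob\{X>Y\}\le m\,e^{-L},
\end{equation}
because the same inequality applied to $(-X,-Z,-z)$ bounds the
deviation in the other direction.

From now on $x$ ranges over the lattice $k+2\Z$. Let
\[
 p(x)=\Prob\{X=x\},\qquad g(x)=\Prob\{x\le Y<x+2\},
\]
and let $x_0$ be the first lattice point in
$[\bar x-\rho k/2,\infty)$. Since $a>2$, \eqref{tails} gives
\begin{equation}\label{left}
 \Prob\{Y<x_0\}\le\Prob\{\sigma Z<-\rho k/2\}\le e^{-2Lk/l}\le e^{-L}.
\end{equation}

We claim that {\em $p(x)/g(x)$ is nonincreasing for $x\ge x_0$}. Take
$x\ge x_0$. We may assume $p(x+2)>0$, and then the slopes
\[
 u=\frac xk\ge\frac zm-\frac\rho2,\qquad
 v=\frac{x-z}l\ge-\frac zm-\frac\rho2
\]
both lie in $[-\rho,1)$; in particular $p(x)>0$. Their sum is
$u+v=(x-\bar x)/\sigma^2$. For $-\rho\le w<1$ we have
\[
 \log\frac{1-w}{1+w}=-2w-2\Big(\frac{w^3}3+\frac{w^5}5+\cdots\Big)
 \le-2w+\frac{2\rho^3}{3(1-\rho^2)}\le-2w+\rho^3 .
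\]
As $p(x)$ is proportional to $\binom k{(k+x)/2}\binom l{(l+x-z)/2}$,
it follows that
\begin{align*}
 \frac{p(x+2)}{p(x)}
 &=\frac{k-x}{k+x+2}\cdot\frac{l-(x-z)}{l+(x-z)+2}
  \le\frac{1-u}{1+u}\cdot\frac{1-v}{1+v}\\
 &\le\exp\Big\{-\frac{2(x-\bar x)}{\sigma^2}+2\rho^3\Big\}
  =\exp\Big\{-\frac{2(x+3-\bar x-a)}{\sigma^2}\Big\}.
\end{align*}
On the other hand, the density $f$ of $Y$ satisfies
\[
 \frac{f(y+2)}{f(y)}=\exp\Big\{-\frac{2(y+1-\bar x-a)}{\sigma^2}\Big\},
\]
which is at least $p(x+2)/p(x)$ when $y\le x+2$. Multiplying by $f(y)$
and integrating over $[x,x+2]$ gives $g(x+2)/g(x)\ge p(x+2)/p(x)$,
which is the claim.

Now let $x$ be any lattice point. By the claim,
$p(x'')g(x')\le p(x')g(x'')$ for lattice points $x_0\le x'<x\le x''$.
Summing over all such pairs, we get
\[
 \Prob\{X\ge x\}\,\Prob\{x_0\le Y<x\}\le\Prob\{X<x\}\,\Prob\{Y\ge x\}.
\]
Together with \eqref{left}, this yields
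\begin{align*}
 \Prob\{X\ge x\}-\Prob\{Y\ge x\}
 &=\Prob\{X\ge x\}\,\Prob\{Y<x\}-\Prob\{X<x\}\,\Prob\{Y\ge x\}\\
 &\le\Prob\{Y<x_0\}\le e^{-L}.
\end{align*}
Both $X$ and $Y$ are nondecreasing functions of $Z$, so one of the
events $\{X\ge x\}$, $\{Y\ge x\}$ contains the other. Hence
$\Prob\{X\ge x>Y\}\le e^{-L}$. Summing over the at most $k+1\le m$
values of $X$ proves \eqref{goal}, and with it the lemma. \qed

\end{document}
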